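\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\kkt}{\kk[\![t]\!]}
\newcommand{\kktfrac}{\kk(\!(t)\!)}
\newcommand{\kkxy}{\kk\langle x,y\rangle}
\newcommand{\kkxyhat}{\kk\langle\!\langle x,y\rangle\!\rangle}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{A short proof of Wemyss' conjecture in types A and D}
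\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew and Smoktunowicz proved that a contraction algebra of type A or D deforms to exactly one semisimple algebra, as conjectured by Wemyss.

We give a short and elementary proof. The deformation is constructed in one step, by adding two terms to the potential. Uniqueness follows from the dimensions of the algebra, of its abelianisation, and of the subalgebra generated by one element.
\end{abstract}
\maketitle

\section{Introduction}

The contraction algebras of Donovan and Wemyss~\cite{DW} can be approached from two sides.
\begin{enumerate}
\item In algebraic geometry, such an algebra $A$ is attached to a flopping curve in a smooth threefold. The same curve has Gopakumar--Vafa (GV) invariants $n_1,n_2,\ldots$, and Wemyss conjectured a positive answer to the following.
\begin{question}\label{q:wemyss}
Does $A$ deform to $\prod_j \MM_j(\kk)^{\times n_j}$, and to no other semisimple algebra?
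\end{question}
\item In noncommutative algebra, $A$ is a finite-dimensional local algebra with two generators and two relations. In types A and D the relations are so simple that one expects to answer Question~\ref{q:wemyss} by hand.
\end{enumerate}
We take the second approach. Throughout, $\kk$ is an algebraically closed field of characteristic zero. By Brown and Wemyss~\cite{BW}, the algebras of types A and D are
\begin{equation}\label{eq:algebras}
A_n=\frac{\kkxyhat}{(x,\ y^{n-1})},\qquad
D_{n,m}=\frac{\kkxyhat}{(xy+yx,\ y^2+x^{2n-1}+x^{2m-2})},
\end{equation}
where $n\geq 2$ and $2\leq m\leq\infty$. The ideals are closed in the $(x,y)$-adic topology, and terms with exponent $2m-2$ are omitted when $m=\infty$. We give a new proof of the main theorem of Jelisiejew and Smoktunowicz.

\begin{theorem}[{\cite[Theorem~1.3]{JS}}]\label{thm:main}
Each algebra in~\eqref{eq:algebras} deforms to the semisimple algebra listed below and, up to isomorphism, to no other semisimple algebra.
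\begin{center}
\begin{tabular}{l l}
algebra & semisimple deformation\\
\midrule
$A_n$ & $\kk^{\times n-1}$\\
$D_{n,m}$, $m\leq n$ & $\MM_2(\kk)^{\times n-1}\times\kk^{\times 2m}$\\
$D_{n,m}$, $n<m\leq\infty$ & $\MM_2(\kk)^{\times n-1}\times\kk^{\times 2n+1}$
\end{tabular}
\end{center}
\end{theorem}

The table in~\cite[Theorem~3.7]{JS} has $\kk^{\times n}$ in the first row. This is an indexing slip, since $A_n\simeq\kk[y]/(y^{n-1})$ has dimension $n-1$.

For existence in type D, we add $t(1-x)$ to the second relation and write down the simple modules. For uniqueness, let $d_1,d_2,\ldots$ be the sizes of the noncommutative blocks in any semisimple deformation of $D_{n,m}$. Then
\[
4(n-1)\ \leq\ \sum_i d_i^2\ \leq\ 2\sum_i d_i(d_i-1)\ \leq\ 4(n-1),
\]
where the first inequality comes from commutators and the last from the powers of $x$. So there are $n-1$ such blocks, all of size two. Beyond linear algebra, we need only Wedderburn's theorem, the Chinese remainder theorem, Hensel's lemma and Eisenstein's criterion.

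\subsection{Deformations of finite-dimensional algebras}

Ruling out deformations by semicontinuity is a classical method~\cite{Gabriel}, applied to contraction algebras by Smoktunowicz~\cite{Smo}. The uniqueness proof in~\cite{JS} starts from a Gr\"obner basis and a computation of the centre. It then combines three bounds: one that excludes blocks of size at least three, one from the centre, and one from the powers of $x$. We take the last bound from~\cite{JS}. Our observation is that the abelianisation replaces both of the others and removes the distinction between cases (Corollary~\ref{cor:criterion}).

The algebra $D_{2,\infty}$ was deformed to $\MM_2(\kk)\times\kk^{\times5}$ by Bowman, Pulji\'c and Smoktunowicz~\cite{BPS}. For general $D_{n,m}$, the construction in~\cite{JS} is an induction through auxiliary algebras. It relies on transitivity of deformations, which is proved there using the moduli space of algebras. We use a single family instead. The method of perturbing the potential, listing simple modules and deducing flatness by counting dimensions was used by Pan~\cite[\S2]{Pan} in type $E_6$; see also~\cite{SS} for deformations of those algebras. In type D the count is especially easy, and it also produces a basis of $D_{n,m}$, so no Gr\"obner basis is needed.

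\subsection{Algebraic geometry context}

Toda~\cite{Toda} proved that $\dim A=\sum_j j^2n_j$ and that the abelianisation of $A$ has dimension $n_1$. The second formula explains why the abelianisation is the right invariant to use. Brown and Wemyss~\cite{BWGV} computed GV invariants of type D flops in this way, and Kawamata~\cite[\S5]{Kawamata} calculated dimensions and abelianisations of type D algebras by manipulations like those in Lemma~\ref{lem:presentation}. Hua and Toda~\cite{HT} obtained a semisimple deformation by deforming the flop.

Over $\mathbb{C}$, Question~\ref{q:wemyss} has recently been answered in all types by Karmazyn and Pan~\cite{KP} and by Bi~\cite{Bi}. They compute the dimension of the centre from the universal flop. They then use four-periodicity and Tate duality to show that $A$ is a smooth point of the moduli space of algebras. Their theorems are more general than Theorem~\ref{thm:main}, and we make no claim about type E. Our proof uses none of the results quoted above.

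\subsection{Outline of the paper}

Section~\ref{sec:deformations} recalls the definition of a deformation and proves two inequalities. Section~\ref{sec:contraction} describes the algebras, derives the criterion for uniqueness, and constructs the deformation. The remarks in these sections are not used in the proof of Theorem~\ref{thm:main}.

\section{Deformations of finite-dimensional associative algebras}\label{sec:deformations}

Algebras are associative and unital. We put $R=\kkt$ and let $K$ be the field of Puiseux series, which is the algebraic closure of $\kktfrac$. For a $\kk$-algebra $A$, we denote by $A^{\ab}$ its quotient by the two-sided ideal generated by commutators, and by $\kk[a]$ the subalgebra generated by $a\in A$. We use the same definition of deformation as~\cite[\S2]{JS}.

\begin{definition}\label{def:deformation}
Let $A$ and $B$ be finite-dimensional $\kk$-algebras. We say that $A$ \emph{deforms to} $B$ if there is an $R$-algebra $\calA$, free of finite rank as an $R$-module, such that $\calA/t\calA\simeq A$ and $\calA\otimes_R K\simeq B\otimes_{\kk}K$ as $K$-algebras.
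\end{definition}

\begin{proposition}[semicontinuity]\label{prop:semicontinuity}
Suppose that $A$ deforms to $B=\kk^{\times c}\times\prod_i\MM_{d_i}(\kk)$, where all $d_i\geq2$. Then for every $a\in A$ we have
\[
\dim A-\dim A^{\ab}\ \leq\ \sum_i d_i^2
\qquad\text{and}\qquad
\sum_i d_i(d_i-1)\ \leq\ \dim A-\dim\kk[a].
\]
\end{proposition}

\begin{proof}
Let $\calA$ be the deformation. Elements of $\calA$ that are linearly independent modulo $t$ are linearly independent in $\calA\otimes_RK\simeq B\otimes_\kk K$, because a minor that is nonzero modulo $t$ is nonzero.

The kernel of $A\to A^{\ab}$ has a basis of elements of the form $u(vw-wv)z$. Lift each $u,v,w,z$ to $\calA$. The resulting elements of $B\otimes_\kk K$ are independent and vanish in the factor $K^{\times c}$. This proves the first inequality.

Next, lift $a$ to $\calA$. By the Cayley--Hamilton theorem, the powers of the lift span a subspace of $B\otimes_\kk K$ of dimension at most $c+\sum_i d_i$. Hence $\dim\kk[a]\leq c+\sum_i d_i$. Subtracting this from $\dim A=c+\sum_i d_i^2$ gives the second inequality.
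\end{proof}

\begin{remark}[other notions of deformation]
Definition~\ref{def:deformation} has several equivalent forms~\cite[Theorem~2.20]{JS}. One does not need that theorem to get uniqueness for orbit closures and existence for polynomially split families.
\begin{enumerate}
\item Suppose only that the structure constants of $A$ lie in the Zariski closure of the orbit of $B$. The minors in the proof above are polynomials in the structure constants. If such a minor is nonzero at $A$, then it is nonzero somewhere on the orbit of $B$, so both inequalities still hold.
\item Let $\calA$ be as in Definition~\ref{def:deformation}. After replacing $t$ by a root of $t$, we can regard $\calA$ as a lattice in $B\otimes_\kk\kktfrac$. Column reduction gives an $R$-basis of $\calA$ whose matrix in a basis of $B$ is triangular, with powers of $t$ on the diagonal and Laurent polynomials elsewhere. This is also a $\kk[t^{\pm1}]$-basis of $B[t^{\pm1}]$, so its structure constants lie in $R\cap\kk[t^{\pm1}]=\kk[t]$. Its $\kk[t]$-span is therefore an algebra which is $A$ modulo $t$ and becomes $B[t^{\pm1}]$ after inverting $t$.
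\end{enumerate}
\end{remark}

\section{Contraction algebras}\label{sec:contraction}

\subsection{Description of the algebras of type D}

We treat all the algebras $D=D_{n,m}$ together. Put
\[
p=x^{2n-1}+x^{2m-2},\qquad e=\min(2n-1,\ 2m-2).
\]
The two exponents have different parity, so $p$ is monic and is $x^e$ times a polynomial with constant term $1$. Both type D rows of Theorem~\ref{thm:main} now read $\MM_2(\kk)^{\times n-1}\times\kk^{\times e+2}$.

We will use the following identity twice. Suppose that $xy=-yx$ and $y^2=-P(x)$, where $P$ is a polynomial with central coefficients. Then $P(x)y=-y^3=yP(x)=P(-x)y$, so
\begin{equation}\label{eq:odd}
P_{\mathrm{odd}}(x)\,y=0,\qquad\text{where } P_{\mathrm{odd}}(x)=\tfrac12\bigl(P(x)-P(-x)\bigr).
\end{equation}

\begin{lemma}\label{lem:presentation}
We have $D\simeq\kkxy/(xy+yx,\ y^2+p,\ x^{2n-1+e})$ and $\dim D^{\ab}\leq e+2$.
\end{lemma}

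\begin{proof}
By~\eqref{eq:odd} we have $x^{2n-1}y=0$ in $D$, so $x^{2n-1}p=-x^{2n-1}y^2=0$. As $p/x^e$ is invertible in $\kk[\![x]\!]$, the relation $x^{2n-1+e}=0$ holds in $D$. The three relations make $x$ and $y$ anticommuting and nilpotent. Hence the ideal they generate in $\kkxy$ contains all long enough words, and completion does not change the quotient.

In $D^{\ab}$ we have $2xy=0$, so $xp=-xy^2=0$ and $x^{e+1}=0$. Since $y^2=-p$, the elements $1,x,\ldots,x^e,y$ span $D^{\ab}$.
\end{proof}

\subsection{Obstructions to semisimple deformations}

\begin{corollary}\label{cor:criterion}
Let $A$ be a $\kk$-algebra, $a\in A$, and $n_1,n_2\geq0$ integers such that
\[
\dim A=n_1+4n_2,\qquad \dim A^{\ab}\leq n_1,\qquad \dim\kk[a]\geq n_1+2n_2-1.
\]
If $A$ deforms to a semisimple algebra $B$, then $B\simeq\MM_2(\kk)^{\times n_2}\times\kk^{\times n_1}$.
\end{corollary}

\begin{proof}
By Wedderburn's theorem, $B$ has the form in Proposition~\ref{prop:semicontinuity}. So $4n_2\leq\sum_i d_i^2$ and $\sum_i d_i(d_i-1)\leq 2n_2+1$. The last sum is even, hence at most $2n_2$. Moreover, for $d\geq2$ we have $d^2\leq 2d(d-1)$, with equality only when $d=2$. Thus
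\[
4n_2\ \leq\ \sum_i d_i^2\ \leq\ 2\sum_i d_i(d_i-1)\ \leq\ 4n_2 .
\]
Equality holds throughout, so all $d_i$ equal $2$ and there are $n_2$ of them. Comparing dimensions gives $c=n_1$.
\end{proof}

\subsection{Existence of semisimple deformations}

\begin{theorem}\label{thm:existence}
The algebra $D$ deforms to $\MM_2(\kk)^{\times n-1}\times\kk^{\times e+2}$. It has a basis consisting of the $4(n-1)+(e+2)$ monomials
\begin{equation}\label{eq:basis}
1,\ x,\ \ldots,\ x^{2n-2+e},\qquad y,\ xy,\ \ldots,\ x^{2n-2}y.
\end{equation}
\end{theorem}

\begin{proof}
Consider the monic polynomials
\[
P=p+t(1-x),\qquad q=P_{\mathrm{odd}}=x^{2n-1}-tx
\]
in $R[x]$. By Hensel's lemma, $P$ has a monic factor $r\in R[x]$ with $r\equiv x^e$ modulo $t$. As $r(0)$ divides $P(0)=t$, the polynomial $r$ is Eisenstein. So it is irreducible over $\kktfrac$ and has $e$ distinct roots in $K$. Define
\[
\calA=\frac{R\langle x,y\rangle}{(xy+yx,\ y^2+P,\ qr)}.
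\]
By Lemma~\ref{lem:presentation} we have $\calA/t\calA\simeq D$. The first two relations give $\calA=R[x]+R[x]y$. In $\calA$ we also have $qr=0$, and $qy=0$ by~\eqref{eq:odd}. Therefore the monomials~\eqref{eq:basis} span $\calA$ over $R$.

We now list surjections from $\calA\otimes_RK$ onto simple algebras. There are $e+2$ surjections onto $K$, namely
\[
(x,y)\mapsto(\beta,0)\quad\text{for each root $\beta$ of $r$},\qquad\text{and}\qquad (x,y)\mapsto(0,\pm\sqrt{-t}\,).
\]
The nonzero roots of $q$ form $n-1$ pairs $\pm\alpha$ with $\alpha^{2n-2}=t$. For each pair, $P(-\alpha)=P(\alpha)=\alpha^{2m-2}+\alpha^{2n-2}$, and this is nonzero because $\alpha$ is transcendental over $\kk$. The matrices
\[
x\mapsto\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}0&-P(\alpha)\\1&0\end{pmatrix}
\]
satisfy the three relations. They define a surjection onto $\MM_2(K)$, since $1,x$ span the diagonal matrices and $y,xy$ span the antidiagonal ones.

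The kernels of all these surjections are distinct maximal ideals: the maps onto $K$ are distinct, and the maps onto $\MM_2(K)$ send $x^2$ to distinct scalars. The Chinese remainder theorem gives a surjection
\[
\calA\otimes_RK\longrightarrow \MM_2(K)^{\times n-1}\times K^{\times e+2}.
\]
The dimension of the target equals the number of monomials~\eqref{eq:basis}, which span the source. So the surjection is an isomorphism and the monomials are linearly independent over $K$. They are then an $R$-basis of $\calA$. Hence $\calA$ is the required deformation, and the monomials reduce to a basis of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $A_n\simeq\kk[y]/(y^{n-1})$ deforms to $\kk^{\times n-1}$ via $R[y]/(y^{n-1}-t)$. Uniqueness is Corollary~\ref{cor:criterion} with $a=y$ and $(n_1,n_2)=(n-1,0)$.

In type D, existence is Theorem~\ref{thm:existence}. Put $(n_1,n_2)=(e+2,n-1)$. The basis~\eqref{eq:basis} shows that $\dim D=n_1+4n_2$ and $\dim\kk[x]=2n-1+e=n_1+2n_2-1$, while Lemma~\ref{lem:presentation} gives $\dim D^{\ab}\leq n_1$. Uniqueness is Corollary~\ref{cor:criterion} with $a=x$.
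\end{proof}

\begin{remark}[centres]
It is also recorded in~\cite[Theorem~3.7]{JS} that the centres of the algebra and of its semisimple deformation have equal dimension. In type A this is clear. In type D it can be read off from~\eqref{eq:basis}. An element $f(x)+g(x)y$, written in this basis, commutes with $x$ if and only if $xg(x)y=0$, that is, $g\in\kk x^{2n-2}$. In that case it commutes with $y$ if and only if $f_{\mathrm{odd}}(x)y=0$, that is, $f$ does not involve $x,x^3,\ldots,x^{2n-3}$. So the centre has codimension $(2n-2)+(n-1)=3(n-1)$, as it does in $\MM_2(\kk)^{\times n-1}\times\kk^{\times e+2}$.
\end{remark}

\end{document}
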